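\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{ex}[dfn]{Example}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{conj}[dfn]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\hcat}{h_{\mathrm{cat}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tw}{\mathrm{tw}}

\begin{document}
\title{ON ENTROPY OF PRODUCTS OF SPHERICAL TWISTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
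We compute the categorical entropy of an arbitrary product of large powers of spherical twists, up to an error term whose constant does not depend on the product. Nothing is assumed about the relative position of the spherical objects or the signs of the exponents. For one twist the error vanishes, and we obtain Ouchi's formula without his hypothesis on the orthogonal complement.

We also show that large powers of spherical twists generate a right-angled Artin group, and we determine its elements of entropy zero. If there are no morphisms of non-positive degree between distinct objects, the first two results hold from the exponent $2$ on and the last one from the exponent $3$ on. These values are optimal.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and Results}

Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} attached to an exact endofunctor $\Phi$ of a triangulated category a function $h_t(\Phi)$ of $t\in\RR$, its categorical entropy. The value $\hcat(\Phi):=h_0(\Phi)$ plays the role of topological entropy. By analogy with the theorem of Gromov and Yomdin, Kikuta and Takahashi proposed to read it off from the action $[\Phi]$ on the numerical Grothendieck group.

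\begin{conj}[\cite{KT}]\label{KTconj}
Every autoequivalence $\Phi$ of the derived category of a smooth complex projective variety satisfies $\hcat(\Phi)=\log\rho([\Phi])$.
\end{conj}

This fails in general \cite{Fan1,Ouc,Mat}, but Ouchi proved it for a spherical twist. From now on, $\D$ is the perfect derived category of a smooth proper dg algebra.

\begin{thm}[\cite{Ouc}]\label{Ouchi}
Let $\E\in\D$ be $d$-spherical. Then $h_t(T_\E)=(1-d)t$ for $t\le0$. If $d=1$ or ${}^\perp\E\ne0$, then $h_t(T_\E)=0$ for $t>0$.
\end{thm}

Ikeda \cite{Ike} had treated the Calabi-Yau categories of acyclic quivers. Fan \cite{Fan2} extended Theorem \ref{Ouchi} to $\mathbb{P}$-twists, and Kim \cite{Kim2} compared the twist and the cotwist of a spherical functor. Products of twists have been handled in special situations. Barbacovi and Kim \cite{BK} studied the composition of two twists. Harder-Narasimhan automata apply to groups of rank two \cite{BDL,Hen}. Products of Penner type on plumbings along trees are computed in \cite{BCJKL}, and \cite{GWX} bounds the topological entropy of words in Dehn twists on Dynkin plumbings by comparison with surfaces.

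We consider any finite collection of spherical objects and allow any signs. Fix $d\ge2$ and $d$-spherical objects $\E_1,\dots,\E_r\in\D$, no two of which are isomorphic up to shift. Put $T_a:=T_{\E_a}$. Two indices $a\ne b$ are \emph{adjacent} if $\Ext^*(\E_a,\E_b)\ne0$. Otherwise $T_a$ and $T_b$ commute \cite{ST}. We call the collection \emph{simple-minded} if $\Ext^m(\E_a,\E_b)=0$ for $a\ne b$ and $m\le0$. It need not generate $\D$.

Every product of the $T_a^{\pm1}$ is conjugate to a product in \emph{normal form}
\begin{equation}\label{normal}
\Phi=T_{i_\ell}^{n_\ell}\cdots T_{i_1}^{n_1}\cdot\prod_{a\in I}T_a^{m_a},\qquad \ell\ge0.
\end{equation}
By this we mean that all exponents are non-zero and that, after extending $i_j$ and $n_j$ periodically to $j\in\ZZ$, the following hold.
\begin{itemize}
\item Between any two equal terms of the sequence $(i_j)$ there is a term adjacent to them.
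\item The elements of $I$ are different from the $i_j$, and adjacent neither to the $i_j$ nor to each other.
\end{itemize}

Write $\F_j:=\E_{i_j}$ and $P_{kj}(t):=\sum_m\ext^m(\F_k,\F_j)e^{-mt}$. Let $\prec$ be the partial order on $\ZZ$ generated by the pairs $j<k$ with $\Ext^*(\F_k,\F_j)\ne0$. We write $j\lessdot k$, and say that $k$ \emph{covers} $j$, if $j\prec k$ and nothing lies between them for this order. For $y\in\RR_{\ge0}^\ell$ and $\nu=0,1$, let $H_\nu$ be the $\ell\times\ell$ matrix whose $(k,j)$ entry is $P_{kj}(t)y_j$ if $j\lessdot k+\nu\ell$, and is zero otherwise. Set
\[ \Lambda_t(y):=\rho\bigl((1-H_0)^{-1}H_1\bigr), \]
with $\Lambda_t:=0$ if $\ell=0$. For $n>0$, put
\[ [n]_t:=\sum_{s=0}^{n-1}e^{(1-s(d-1))t},\qquad [-n]_t:=\sum_{s=0}^{n-1}e^{(s+1)(d-1)t}. \]
Finally, define
\[ F_t(\Phi):=\max\Bigl\{0,\ \log\Lambda_t\bigl([n_1]_t,\dots,[n_\ell]_t\bigr),\ m_a(1-d)t\ \ (a\in I)\Bigr\}. \]
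This function involves only the word and the dimensions of the Ext groups between the $\E_a$. Our main result says that it computes the entropy.

\begin{thm}\label{main}
There are constants $N$ and $C$, depending only on $\E_1,\dots,\E_r$, with the following property. If $\Phi$ is in normal form and $|n_j|\ge N$ for all $j$, then
\[ \bigl|h_t(\Phi)-F_t(\Phi)\bigr|\le C\sum_{j=1}^{\ell}\Bigl(|t|+\frac1{|n_j|}\Bigr)\qquad\text{for all }t\in\RR. \]
If the collection is simple-minded, one can take $N=2$.
\end{thm}

For $\ell=0$ this is an equality. In particular, $h_t(T_\E)=\max\{0,(1-d)t\}$ with no hypothesis on ${}^\perp\E$. At the other extreme, if $i_j$ and $i_{j+1}$ are adjacent for all $j$, we get
\[ \hcat(\Phi)=\sum_{j=1}^\ell\log\bigl(|n_j|\cdot\ext^*(\F_{j+1},\F_j)\bigr)+O\Bigl(\sum_{j=1}^\ell\frac1{|n_j|}\Bigr). \]
For $\ell>0$ we do not obtain the exact value of the entropy. At $t=0$, however, the order of the error term cannot be improved (Example \ref{error}).

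The method also decides when the entropy vanishes, with explicit bounds on the exponents. Put $\sigma:=0$ if the collection is simple-minded. Otherwise choose $w\ge0$ such that $\Ext^m(\E_a,\E_b)=0$ for all $a,b$ and $m<-w$, and put $\sigma:=2(w+1)/(d-1)$.

\begin{thm}\label{raag}
\begin{itemize}
\item[(1)] For $n\ge2+\lceil2\sigma\rceil$, the subgroup $\langle T_1^n,\dots,T_r^n\rangle$ of $\Aut(\D)$ is a right-angled Artin group. Its only defining relations are $T_a^nT_b^n=T_b^nT_a^n$ for non-adjacent $a,b$.
\item[(2)] Let $\Phi$ be in normal form with $|n_j|\ge3+\lceil2\sigma\rceil$ for all $j$. Then $\hcat(\Phi)=0$ if $\ell=0$, and $\hcat(\Phi)\ge\log4$ if $\ell>0$.
\end{itemize}
\end{thm}

\begin{cor}\label{GY}
Let $d$ and $n\ge3+\lceil2\sigma\rceil$ be even. An element $\Phi$ of $\langle T_1^n,\dots,T_r^n\rangle$ satisfies $\hcat(\Phi)=\log\rho([\Phi])$ if and only if it is conjugate to a product of powers of twists along pairwise orthogonal $\E_a$.
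\end{cor}

Theorem \ref{raag} (1) is a categorical counterpart of Koberda's theorem on Dehn twists \cite{Kob}. For $\sigma=0$ it corresponds to the Tits conjecture, proved by Crisp and Paris \cite{CP}. Free groups generated by spherical twists were found by Keating \cite{Kea} and Kim \cite{Kim1}.

The upper bound in Theorem \ref{main} iterates Ouchi's argument. The lower bound is the main point, because twists of opposite signs can cancel each other through higher products. We write powers of twists as truncated bar complexes, following Keating \cite{Kea}, and show that most basis elements of the resulting Hom complex are not touched by its differential.

\subsection{Notation and Convention}
We work over an arbitrary field $\mathbf{k}$. An object $\E$ is $d$-spherical if $\RHom(\E,\E)=\mathbf{k}\oplus\mathbf{k}[-d]$ and the Serre functor $\mathbb{S}$ sends $\E$ to $\E[d]$. We put $\ext^m:=\dim\Ext^m$ and $\ext^*:=\sum_m\ext^m$, and
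\[ M:=\max_{a,b}\ext^*(\E_a,\E_b). \]
The spectral radius is denoted by $\rho$. The integers $j$ that index a word are called \emph{positions}. We abbreviate $\Lambda_t(y_1,\dots,y_\ell)$ to $\Lambda_t(y_j)$.

\section{Preliminaries}
\subsection{Categorical entropy}
For $A,B\in\D$, put $\delta'_t(A,B):=\sum_m\ext^m(A,B)e^{-mt}$. The following description of entropy is the only one we need.

\begin{thm}[\cite{DHKK}]\label{DHKK}
For split generators $G,G'$ of $\D$ and $\Phi\in\Aut(\D)$,
\[ h_t(\Phi)=\lim_{K\to\infty}\frac1K\log\delta'_t(G,\Phi^KG'). \]
\end{thm}

Any objects $A,B$ can be added to $G,G'$ as summands. Hence
\begin{equation}\label{test}
\limsup_{K\to\infty}\frac1K\log\delta'_t(A,\Phi^KB)\le h_t(\Phi).
\end{equation}

\subsection{Words and chains}\label{words}
Normal forms exist, and only the commutation relations are needed to reach them. Indeed, write a conjugate of a given product with the least possible number of factors $T_a^n$. Let $I$ consist of the indices that occur and are adjacent to no index that occurs. If the remaining word violated the first condition for a normal form, two of its factors could be merged after a cyclic permutation. If we start with a product of $n$-th powers and work with these generators, all exponents are multiples of $n$.

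Fix a normal form with $\ell>0$. The poset $(\ZZ,\prec)$ is the heap of the periodic word in the sense of \cite{Vie}. Positions with the same index are comparable, and they never cover each other. It follows that a position is covered by at most $r$ others, and that $j\lessdot k$ implies $k-j<\ell$. For $j\prec k$, let $L(j,k)$ be the largest number of steps in a chain from $j$ to $k$.

A chain $j_0\lessdot j_1\lessdot\dots\lessdot j_p$ is called \emph{saturated}. Its \emph{$y$-weight} is $\prod_{e=0}^{p-1}P_{j_{e+1}j_e}(t)y_{j_e}$. Let $W_K(y)$ be the total $y$-weight of the saturated chains from $[1,\ell]$ to $[K\ell+1,K\ell+\ell]$. It is the sum of the entries of $((1-H_0)^{-1}H_1)^K(1-H_0)^{-1}$, so
\begin{equation}\label{growth}
\Lambda_t(y)=\lim_{K\to\infty}W_K(y)^{1/K}.
\end{equation}
A chain visits each position at most once. Therefore
\begin{equation}\label{scale}
\Lambda_t(y_j)\le\Lambda_t(\theta_jy_j)\le\theta_1\cdots\theta_\ell\,\Lambda_t(y_j)\qquad\text{if all }\theta_j\ge1.
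\end{equation}

A \emph{level} at the position $j$ is an integer $s$ with $0\le s<|n_j|$. Its degree is
\[ \deg s:=\begin{cases}s(d-1)-1&(n_j>0),\\ -(s+1)(d-1)&(n_j<0).\end{cases} \]
Thus $[n_j]_t=\sum_se^{-t\deg s}$. We write $[n_j]_t^{\ge c}$ for the part of this sum with $s\ge c$.

Fix homogeneous bases of all the spaces $\Ext^*(\E_a,\E_b)$.

\begin{dfn}\label{defect}
A labelled chain consists of positions $j_0<\dots<j_{p+1}$, a basis element of $\Ext^*(\F_{j_{e+1}},\F_{j_e})$ for each $0\le e\le p$, and a level at each of the interior positions $j_1,\dots,j_p$. Its degree is the sum of the degrees of these basis elements and levels. It is defective if it contains positions $j<k$ such that one of the following holds.
\begin{itemize}
\item[(D1)] They are consecutive in the chain, and $k$ does not cover $j$.
\item[(D2)] They are not consecutive in the chain, and the levels strictly between them have sum less than $1+\sigma L(j,k)$.
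\end{itemize}
\end{dfn}

\subsection{Twisted complexes}
We use \cite[Chapter I]{Sei} for $A_\infty$-categories. Choose a minimal and strictly unital $A_\infty$-model for the objects $\E_a$. The product $\mu^u$ has degree $2-u$. We have $\mu^1=0$, and $\mu^u$ vanishes for $u\ge3$ as soon as one input is an identity. We write $x$ for the basis element of any of the spaces $\Ext^d(\E_a,\E_a)$. For degree reasons $\mu^u(x,\dots,x)=0$.

The objects of the triangulated category generated by the $\E_a$ are represented by twisted complexes. Such a complex is a finite sum of shifts of the $\E_a$, its \emph{terms}. Its differential is a sum of morphisms between terms, its \emph{arrows}. The products $\mu_\tw$ of morphisms between twisted complexes are obtained from $\mu$ by inserting directed paths of arrows in all possible ways.

The next lemma is essentially in \cite{Kea}.

\begin{lem}\label{bar}
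Let $X$ be a twisted complex, $\E=\E_a$ and $n>0$. Then $T_\E^nX$ is represented by
\[ X\oplus\bigoplus_{s=0}^{n-1}\hom(\E,X)\otimes\E[1-s(d-1)]. \]
Let $\E_{f,s}$ be the term given by $s$ and a basis element $f$ of $\hom(\E,X)$. The arrows are those of $X$ and, up to sign, the following.
\begin{itemize}
\item[(a)] $f\colon\E_{f,0}\to X$.
\item[(b)] $x\colon\E_{f,s}\to\E_{f,s-1}$ for $s\ge1$.
\item[(c)] $\lambda\cdot\id\colon\E_{f,s}\to\E_{f',s-u}$ for $0\le u\le s$, whenever $f'$ occurs in $\mu_\tw^{u+1}(f,x,\dots,x)$ with coefficient $\lambda\ne0$.
\end{itemize}
The object $T_\E^{-n}X$ has the dual description. Here $f$ runs through a basis of $\hom(X,\E)$, the new arrows are reversed, and $\mu_\tw^{u+1}(x,\dots,x,f)$ is used in {\rm(c)}.
\end{lem}
\begin{proof}
The displayed complex $X\langle n\rangle$ is a truncation of the augmented bar construction of the $A_\infty$-module $\hom(\E,X)$ over $\mathbf{k}[x]/x^2$. Put $X\langle0\rangle=X$. Then $X\langle n+1\rangle$ is the cone of a morphism $V\otimes\E\to X\langle n\rangle$, where $V$ is a shift of $\hom(\E,X)$. Filter the cone of the adjoint map $V\to\hom(\E,X\langle n\rangle)$ by the number of factors $x$ in the bar construction. Each graded piece is the cone of an isomorphism. So the adjoint map is a quasi-isomorphism, and $X\langle n+1\rangle\simeq T_\E(X\langle n\rangle)$. The dual statement follows by passing to the opposite category.
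\end{proof}

\begin{lem}\label{trivial}
Let $a\ne b$ and $v\in\Ext^*(\E_b,\E_a)$. Then $\mu(x,\dots,x,v,x,\dots,x)=0$ for any number of inputs $x$ on either side.
\end{lem}
\begin{proof}
For $\E$ in our collection, let $Y_n(\E)$ be the twisted complex with $n$ terms, each a shift of $\E$ and joined to the next one by $x$. The space $\Ext^*(Y_n(\E),\E)$ is two-dimensional. It is spanned by the projection $\pi$ to the first term and by the morphism $x$ out of the last term, which have different degrees.

We first show that
\begin{equation}\label{string}
\ext^*(Y_n(\E),X)=n\cdot\ext^*(\E,X)
\end{equation}
for every $d$-spherical object $X$ which is not a shift of $\E$. Assume this for $n$, and write $Y=Y_n(\E)$. By Serre duality $\ext^*(X,Y)=n\cdot\ext^*(X,\E)$, so $\pi$ induces a surjection $\Ext^*(X,Y)\to\Ext^*(X,\E)$. Up to shift, $Y_{n+1}(\E)$ is the cone of a class $\xi\in\Ext^*(\E,Y)$ with $\pi\xi=x$.

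If \eqref{string} fails for $n+1$, there is a homogeneous $g\in\Ext^*(Y,X)$ with $g\xi\ne0$. By Serre duality and the surjectivity above, there is a homogeneous $h\in\Ext^*(X,Y)$ with $\pi hg\xi=x$. Comparing degrees gives $\pi hg=\pi$. Hence $hg$ is not nilpotent, and $gh\in\Hom(X,X)=\mathbf{k}$ is non-zero. So a shift of $X$ is a summand of $Y$. Since $d\ge2$, the thick subcategory generated by $\E$ has a bounded t-structure whose heart consists of the direct sums of copies of $\E$. If $X$ had cohomology in more than one degree, a map from its top cohomology to its bottom cohomology would give a self-extension of negative degree. Thus $X$ is a shift of $\E$, a contradiction. This proves \eqref{string}.

Now let $m=\ext^*(\E_a,\E_b)$, which we may assume positive. By \eqref{string}, the complex $\hom(Y_n(\E_a),\E_b)$ has zero differential. So there are no arrows (c) in the model of $X:=T_a^n\E_b$, and $X$ is the cone of a morphism from a sum of $m$ shifts of $Y_n(\E_a)$ to $\E_b$. Therefore $\ext^*(\E_b,X)\ge nm^2-2$. For $n\ge5$ this shows that $X$ is not a shift of $\E_b$. Applying \eqref{string} to $\E_b$ and $X$, we obtain
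\[ m\cdot\ext^*(Y_n(\E_b),Y_n(\E_a))+2\ge\ext^*(Y_n(\E_b),X)\ge n(nm^2-2). \]
The complex $\hom(Y_n(\E_b),Y_n(\E_a))$ has dimension $n^2m$. So its differential has rank at most $n+1$.

The components of this differential are the products in the statement. Suppose one of them is non-zero, with $s$ inputs $x$ on the left and $u$ on the right, and take $(s,u)$ lexicographically minimal. Looking at leading terms, we see that the rank is at least $(n-s)(n-u)$. This is impossible for large $n$.
\end{proof}

\section{Computation of entropy of products of spherical twists}
Throughout this section $\Phi$ is in the normal form \eqref{normal}.

\subsection{Upper bound}
Let $P_+$ be the largest of the numbers $\delta'_t(\E_a,\E_b)$. Let $P_-$ be the minimum of $1$ and of the non-zero ones. Put $R_t:=P_+/P_-^2$, so that $R_0=M$.

\begin{prop}\label{upper}
For all exponents, we have
\[ h_t(\Phi)\le\max\bigl\{0,\ \log\Lambda_t([n_j]_t+R_t),\ m_a(1-d)t\ \ (a\in I)\bigr\}. \]
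\end{prop}
\begin{proof}
The triangles that define $T_a$, together with $T_a\E_a=\E_a[1-d]$, give
\[ \delta'_t(A,T_a^nX)\le\delta'_t(A,X)+[n]_t\,\delta'_t(A,\E_a)\,\delta'_t(\E_a,X)\qquad(n\ne0). \]
Write $\Phi^K$ as the word on the positions $1,\dots,K\ell$ times $\prod_aT_a^{Km_a}$, and apply this inequality repeatedly. Up to a factor independent of $K$, the number $\delta'_t(G,\Phi^KG)$ is at most
\[ 1+\sum_{a\in I}[Km_a]_t+\sum_{1\le j_0<\dots<j_p\le K\ell}\ \prod_{e=0}^p[n_{j_e}]_t\prod_{e=0}^{p-1}P_{j_{e+1}j_e}(t). \]
Refine each chain that contributes to the last sum to a saturated chain. A step into which $s\ge1$ positions are inserted contributes at most $P_+\le R_t^sP_-^{s+1}$. The original chain is determined by the refinement and the set of inserted positions. So the last sum is at most the same sum taken over saturated chains, with $[n_j]_t+R_t$ in place of $[n_j]_t$. We conclude by \eqref{growth} and Theorem \ref{DHKK}.
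\end{proof}

\subsection{Lower bound}
Assume $\ell>0$. Fix a position $o$. Put $X_o:=\F_o$, and $X_k:=T_{i_k}^{n_k}X_{k-1}$ for $k>o$. The following proposition is the key step.

\begin{prop}\label{key}
For $k>o$ and $m\in\ZZ$, the number $\ext^m(\F_k,X_{k-1})$ is at least the number of non-defective labelled chains of degree $m$ from $o$ to $k$.
\end{prop}
\begin{proof}
Build the $X_k$ by Lemma \ref{bar}. For a positive exponent we use the fixed bases, and for a negative exponent their duals under Serre duality. Then $X_k$ has one term $\F_o$, the \emph{root}. Its other terms are the objects $\F_l[-\deg\gamma-\deg s]$, one for each labelled chain $\gamma$ from $o$ to a position $l\le k$ and each level $s$ at $l$.

The arrows (a) and (b) make the set of terms into a rooted tree. The parent of $(\gamma,s)$ is $(\gamma,s-1)$ if $s\ge1$, and is obtained by deleting the last position if $s=0$. The arrow between a term and its parent is $x$ in the first case and a basis morphism in the second. We call the arrows (c) \emph{scalar}.

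We claim that the chains at both ends of every scalar arrow are defective, and argue by induction on $k$. A scalar arrow created at the position $k$ comes from a non-zero product
\begin{equation}\label{product}
\mu(\alpha_u,\dots,\alpha_1,f,x,\dots,x)\qquad\text{or}\qquad\mu(x,\dots,x,f,\alpha_u,\dots,\alpha_1).
\end{equation}
Here $f$ is a basis morphism and $\alpha_1,\dots,\alpha_u$ is a directed path, possibly empty, between two terms of $X_{k-1}$. The chains $\gamma,\gamma'$ at the ends of the new arrow are obtained by extending these two terms to the position $k$.

Suppose that some $\alpha_e$ is scalar. By strict unitality the product has only two inputs, so the path consists of this arrow alone. Its ends are defective by induction. Hence their extensions $\gamma$ and $\gamma'$ are defective.

Suppose that the path lies in the tree. Let $j$ be the last position of the term on the path that is nearest to the root. Both $\gamma$ and $\gamma'$ contain $j$ and $k$. Let $p$ and $p'$ be the numbers of their positions strictly between $j$ and $k$, and let $S$ be the sum of all the $p+p'$ levels at these positions. Then the inputs of \eqref{product} are $p+p'+1$ basis morphisms together with at least $S$ further copies of $x$. We show that
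\begin{equation}\label{small}
S<1+\sigma L(j,k).
\end{equation}
The degree of a product is $2+\sum(\deg-1)$, where the sum runs over its inputs.

Assume that the collection is simple-minded and $S\ge1$. Then there are at least three inputs, so none of them is a multiple of an identity. Hence all of them have positive degree, and the product has degree at least $d+1$. It therefore vanishes. So $S=0$, which is \eqref{small}.

In the general case the inputs have degree at least $-w$. By Serre duality the output has degree at most $d+w$. Since $p+1$ and $p'+1$ are at most $L(j,k)$, we get
\[ (d-1)S\le d-3+(w+1)(p+p'+2)\le d-3+2(w+1)L(j,k), \]
and \eqref{small} follows again.

If $p\ge1$, then $\gamma$ satisfies (D2) by \eqref{small}. If $p=0<p'$, then $\gamma'$ shows that $k$ does not cover $j$, so $\gamma$ satisfies (D1). If $p=p'=0$, then Lemma \ref{trivial} forces $i_j=i_k$, and $\gamma$ satisfies (D1) again. The same reasoning applies to $\gamma'$. This proves the claim.

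The complex $\hom(\F_k,X_{k-1})$ has the labelled chains from $o$ to $k$ as a homogeneous basis. Its differential is given by the products $\mu(\alpha_u,\dots,\alpha_1,f)$, which are of the form \eqref{product}. By the same argument, its non-zero matrix entries only join defective chains. So the non-defective chains span a direct summand with zero differential.
\end{proof}

Let $1\le o\le\ell$ and $K\ell<k\le K\ell+\ell$. The twists $T_a$ with $a\in I$ fix every $X_l$. Hence
\begin{equation}\label{compare}
\delta'_t(\F_k,X_{k-1})=\delta'_t(A,\Phi^{K-1}B)
\end{equation}
for objects $A,B$ in a finite set independent of $K$. By \eqref{test}, the growth of the non-defective chains is a lower bound for the entropy.

\begin{cor}\label{lowersm}
If the collection is simple-minded, then $h_t(\Phi)\ge\log\Lambda_t([n_j]_t^{\ge1})$.
\end{cor}
\begin{proof}
Since $\sigma=0$, a saturated labelled chain with positive levels is not defective. Apply Proposition \ref{key} and \eqref{growth}.
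\end{proof}

If $\sigma>0$, large levels do not rule out (D2), because there may be a much longer chain between the same positions. In that case the longer chain carries far more weight. We exploit this by an inductive count in the style of Rosenfeld \cite{Ros}.

\begin{prop}\label{lower}
There are constants $c$, $N>c+1$ and $C_0$, depending only on the $\E_a$, such that
\[ h_t(\Phi)\ge\log\Lambda_t([n_j]_t^{\ge c+1})-C_0\ell|t| \]
whenever $|n_j|\ge N$ for all $j$.
\end{prop}
\begin{proof}
Put $c:=\lceil4(\sigma+1)\rceil$. In this proof all labelled chains are saturated and have levels at least $c$.

Call such a chain from $l$ to $k$ \emph{short} if it has $p\ge1$ interior positions and its levels have sum less than $1+\sigma L$, where $L=L(l,k)$. Then $cp\le(\sigma+1)L$, so
\[ p\le L/4\qquad\text{and}\qquad L\ge4. \]
There are at most $(rM)^L$ choices for the positions and basis morphisms of a short chain from $l$ to $k$, and at most $2^{(\sigma+2)L}$ choices for its levels. So there are positive integers $C_1,C_2$, depending only on the $\E_a$, with the following properties. There are at most $C_1^L$ short chains from $l$ to $k$. Each has degree at most $C_2L$ in absolute value. Moreover $P_{kj}(t)\ge e^{-C_2|t|}$ whenever $j\lessdot k$.

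Put $N:=c+4rC_1^2$, and let $C_3$ bound $|\deg s|$ for the levels $s<N$. Set
\[ \eta:=e^{C_2|t|},\quad \beta:=e^{2(C_3+4C_2)|t|},\quad b:=C_1\eta\beta^{1/4},\quad y_j:=\beta\,[n_j]_t^{\ge c}. \]
Using only the levels $c\le s<N$, we find
\begin{equation}\label{big}
y_j\ge4rC_1^2\beta e^{-C_3|t|}=4r\eta^2b^2.
\end{equation}
Give a chain $\gamma$ with $p$ interior positions the weight $\beta^pe^{-t\deg\gamma}$. The short chains from $l$ to $k$ then have total weight at most $b^{L(l,k)}$.

For $k>o$, let $g_k$ be $y_o$ times the total weight of the non-defective chains from $o$ to $k$. Put $g_o:=1$, and $g_k:=0$ for $k<o$. We prove by induction that
\begin{equation}\label{rec}
g_k\ge\sum_{j\lessdot k}P_{kj}(t)(y_j-1)g_j\qquad(k>o).
\end{equation}
If a non-defective chain becomes defective when it is extended by one step to $k$, then the extension ends with a short chain. Therefore
\begin{equation}\label{loss}
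g_k\ge\sum_{j\lessdot k}P_{kj}(t)y_jg_j-\sum_{\substack{o\le l\prec k\\ L(l,k)\ge4}}b^{L(l,k)}y_lg_l.
\end{equation}
By induction and \eqref{big}, every cover $j\lessdot j'$ with $o<j'<k$ satisfies
\[ g_{j'}\ge\frac{y_jg_j}{2\eta}\ge2r\eta b^2g_j. \]
Take $l$ as in \eqref{loss} and put $L=L(l,k)$. Choose a longest chain from $l$ to $k$, and let $j\lessdot k$ be its last step. Multiplying along this chain gives $g_j\ge(2r\eta b^2)^{L-2}y_lg_l/(2\eta)$. Since $L\ge4$, it follows that
\[ b^Ly_lg_l\le2\eta(2r\eta)^{2-L}g_j\le\frac{2^{3-L}}{r\eta}\,g_j. \]
Positions $l$ with the same value of $L(l,k)$ are incomparable, so there are at most $r$ of them. Summing over $L\ge4$, we see that the last sum in \eqref{loss} is at most
\[ \eta^{-1}\max_{j\lessdot k}g_j\le\sum_{j\lessdot k}P_{kj}(t)g_j. \]
This proves \eqref{rec}.

The level $c$ contributes at least $1$ to $y_j$, so $y_j-1\ge[n_j]_t^{\ge c+1}$. By \eqref{rec}, $g_k$ is at least the total $([n_j]_t^{\ge c+1})$-weight of the saturated chains from $o$ to $k$. On the other hand, Proposition \ref{key} gives $g_k\le y_o\beta^{k-o}\delta'_t(\F_k,X_{k-1})$. The assertion follows from \eqref{test}, \eqref{growth} and \eqref{compare}, with $C_0=2(C_3+4C_2)$.
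\end{proof}

\subsection{Proof of Theorem \ref{main}}
For $a\in I$ we have $\Phi\E_a=\E_a[m_a(1-d)]$. Hence $h_t(\Phi)\ge m_a(1-d)t$ by \eqref{test}.

Assume first that $\ell=0$. By Proposition \ref{upper}, it remains to show $h_t(\Phi)\ge0$. This is clear unless $I$ is non-empty and all the $m_a$ have the same sign. The thick subcategory $\mathcal{C}$ generated by the $\E_a$ with $a\in I$ is the perfect derived category of a product of copies of $\mathbf{k}[x]/x^2$. This algebra is not smooth, so a split generator $G$ of $\D$ does not lie in $\mathcal{C}$. If the $m_a$ are positive, there is a morphism $G\to\Phi^KG$ with cone in $\mathcal{C}$. It is non-zero, since otherwise $G[1]$ would be a summand of the cone. Thus $\delta'_t(G,\Phi^KG)\ge1$. If the $m_a$ are negative, we get a non-zero morphism $\Phi^KG\to G$ in the same way, and so $\delta'_t(\mathbb{S}^{-1}G,\Phi^KG)\ge1$. In both cases $h_t(\Phi)\ge0$.

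Now assume $\ell>0$. All constants below depend only on the $\E_a$. Since $[n]_t$ is a geometric sum, we have
\[ \frac{[n]_t}{[n]_t^{\ge c'}}\le e^{c'(d-1)|t|}\frac{|n|}{|n|-c'}\qquad(|n|>c'). \]
With $q=e^{-(d-1)|t|}$, we also have
\[ \frac1{[n]_t}\le\frac{q^{-1}}{1+q+\dots+q^{|n|-1}}\le q^{-1}\Bigl(1-q+\frac1{|n|}\Bigr). \]
Moreover $\log R_t=O(1+|t|)$. Hence, for fixed $c'$, both $\log([n]_t/[n]_t^{\ge c'})$ and $\log(1+R_t/[n]_t)$ are $O(|t|+1/|n|)$.

By \eqref{scale}, the terms $\log\Lambda_t$ in Proposition \ref{upper}, Corollary \ref{lowersm} and Proposition \ref{lower} therefore differ from $\log\Lambda_t([n_j]_t)$ by $O(\sum_j(|t|+1/|n_j|))$. Finally, there is an infinite saturated chain, and each of its steps has $([n_j]_t)$-weight at least $e^{-O(|t|)}$. So $\log\Lambda_t([n_j]_t)\ge-O(\ell|t|)$, and taking the maximum with $0$ stays within the error term. This completes the proof.\qed

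\begin{ex}
Let $C_1,\dots,C_\ell$ be $(-2)$-curves on a smooth projective surface, with repetitions allowed. Put $C_{\ell+1}=C_1$ and assume $C_j\cdot C_{j+1}>0$ for all $j$. The structure sheaves of the curves form a simple-minded collection. For $\Phi=T_{\OO_{C_\ell}}^{n_\ell}\cdots T_{\OO_{C_1}}^{n_1}$ with arbitrary non-zero exponents, Proposition \ref{upper} and Corollary \ref{lowersm} give
\[ \prod_{j=1}^\ell(|n_j|-1)(C_j\cdot C_{j+1})\le e^{\hcat(\Phi)}\le\prod_{j=1}^\ell(|n_j|+M)(C_j\cdot C_{j+1}). \]
\end{ex}

\section{Right-angled Artin groups and Gromov-Yomdin type conjecture}

\begin{proof}[Proof of Theorem \ref{raag}]
Let $\Phi$ be in normal form with $\ell>0$, and put $c:=1+\lceil2\sigma\rceil$. Assume $|n_j|>c$ for all $j$. Let $\gamma_K$ be a longest chain from $\ell$ to $K\ell+\ell$. It is saturated. Since $L(j,j+\ell)\ge2$, it has at least $2K-1$ interior positions. If $p\ge1$ positions of $\gamma_K$ lie between two of its positions $j$ and $k$, then $L(j,k)=p+1\le2p$, and so $cp\ge1+\sigma L(j,k)$. Thus no labelling of $\gamma_K$ with levels at least $c$ is defective. By Proposition \ref{key} and \eqref{compare},
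\begin{equation}\label{longest}
\hcat(\Phi)\ge\limsup_{K\to\infty}\frac1K\sum_{j\text{ interior in }\gamma_K}\log(|n_j|-c).
\end{equation}
If $|n_j|\ge c+2$ for all $j$, this is at least $\log4$. Together with the case $\ell=0$ of Theorem \ref{main}, this proves (2).

For (1), take a non-trivial element of the abstract right-angled Artin group. By Section \ref{words}, a conjugate of it maps to a non-empty normal form $\Phi$ whose exponents are multiples of $n\ge c+1$. We must show $\Phi\not\simeq\id$. If $\ell=0$, then $\Phi$ shifts some $\E_a$ non-trivially.

Let $\ell>0$. There is a residue class $j$ modulo $\ell$ which, for infinitely many $K$, contains at least $K/\ell$ interior positions of $\gamma_K$. Let $\Phi'$ be obtained from $\Phi$ by increasing $|n_j|$ by one. Then $\hcat(\Phi')>0$ by \eqref{longest}. If $\Phi$ were the identity, $\Phi'$ would be conjugate to $T_{i_j}^{\pm1}$, which has entropy zero.
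\end{proof}

\begin{proof}[Proof of Corollary \ref{GY}]
For even $d$, each $[T_a]$ is a reflection. So $[\Phi]=\id$, and the equality holds if and only if $\hcat(\Phi)=0$. Now apply Theorem \ref{raag} (2) to a normal form of $\Phi$.
\end{proof}

For simple-minded collections we can also locate the possible exceptions at the exponent $2$.

\begin{prop}
Let the collection be simple-minded. Let $\Phi$ be in normal form with $\ell>0$ and $|n_j|\ge2$ for all $j$, and assume that the indices $i_j$ are connected under adjacency. If $\hcat(\Phi)=0$, then $|n_j|=2$ and $\ext^*(\F_{j+1},\F_j)=1$ for all $j$.
\end{prop}
\begin{proof}
Consider the directed graph on $\ZZ/\ell$ with $(|n_j|-1)P_{kj}(0)$ arrows for each cover $j\lessdot k$ modulo translation by $\ell$. By connectedness, $j\prec k$ whenever $k-j$ is large. So this graph is strongly connected. By Corollary \ref{lowersm}, its number of paths does not grow exponentially. Hence it is a single cycle. Thus every position covers exactly one position and is covered by exactly one. As any two positions have a common upper bound, $\prec$ is a total order. So $j\lessdot j+1$ and $(|n_j|-1)P_{j+1,j}(0)=1$ for all $j$.
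\end{proof}

\section{Optimality of the bounds}
In this section, let $\E_1,\E_2$ be $d$-spherical objects with $\RHom(\E_1,\E_2)=\mathbf{k}[-1]$. They form a simple-minded collection, and $T_1T_2T_1\simeq T_2T_1T_2$ by \cite{ST}.

\begin{ex}
The braid relation shows that $2$ cannot be replaced by $1$ in Theorem \ref{raag} (1). The same holds for Theorem \ref{main}. Indeed, $T_2^{-n}T_1T_2T_1^nT_2^{-1}T_1^{-1}$ is in normal form and has $F_0=2\log|n|$, but it is the identity.
\end{ex}

\begin{ex}
The number $3$ cannot be replaced by $2$ in Theorem \ref{raag} (2). The functor $T_1^2T_2^2$ is conjugate to $\Phi=(T_1T_2)^3T_2^{-2}$. The factor $(T_1T_2)^3$ commutes with $T_2$ and shifts $\E_1$ and $\E_2$. Hence $\delta'_0(G,\Phi^K\E_a)=O(K)$. Since $\Phi G$ is an iterated extension of $G$ and shifts of the $\E_a$, we get $\delta'_0(G,\Phi^KG)=O(K^2)$. So $\hcat(T_1^2T_2^2)=0$.
\end{ex}

\begin{ex}
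For general collections, the bounds on the exponents must depend on the objects. For $n>0$ and $\E_3=T_1^n\E_2$, we have the relation $T_3^n\simeq T_1^nT_2^nT_1^{-n}$.
\end{ex}

\begin{ex}\label{error}
The terms $1/|n_j|$ in Theorem \ref{main} have the right order. Let $d$ be odd, $\E_3=T_1\E_2$ and $\Phi=T_3^nT_2^nT_1^n$. Then $\ext^*(\E_a,\E_b)=1$ for $a\ne b$, so $F_0(\Phi)=3\log|n|$. The three twists act by transvections on the lattice spanned by $[\E_1]$ and $[\E_2]$, and $[\Phi]$ has trace $2-3n^2\pm n^3$ there. By \cite{KST}, we have $\hcat(\Phi)\ge\log\rho([\Phi])$. For one of the two signs of $n$, this gives
\[ \hcat(\Phi)-F_0(\Phi)\ge\frac3{|n|}+O(n^{-2}). \]
\end{ex}

\end{document}
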